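\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\ev}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\wE}{\widetilde E}
\newcommand{\que}{\mathrm{que}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\di}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{A direct proof of the variational formula for the\\ critical curve of the random pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a directed polymer that interacts with i.i.d.\ charges on a line and whose return times have a polynomial tail with exponent $1+\alpha$. Cheliotis and den Hollander expressed its quenched and annealed critical curves as suprema over stationary laws of words. Their argument rests on the quenched large deviation principle of Birkner, Greven and den Hollander. We prove the same formulas, under the same assumptions, without any large deviation principle. One bound follows from a rare-stretch estimate and two applications of the entropy inequality. The other follows by inserting an explicit trial measure. The proof also shows that the polymer is delocalized exactly when every partition sum with prescribed length and prescribed number of contacts has a moment of order $1/(1+\alpha)$ that is at most one.
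\end{abstract}

\noindent\textit{AMS subject classifications.} 60K37, 82B44, 82B27.

\noindent\textit{Key words.} Random pinning, critical curve, specific relative entropy, rare stretches, fractional moments.

\section{Introduction and main results}\label{S1}

\subsection{Introduction}

\textit{I. Model.} The polymer enters only through the law $K$ of the time between two successive contacts with the interface. This is a probability distribution on $\N$ such that
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\log K(n)}{\log n}=-(1+\alpha),\qquad \alpha\in[0,\infty).
\end{equation}
The charges $\omega=(\omega_k)_{k\ge0}$ are i.i.d.\ under $\mP$. Their common law $\mu_0$ has mean $0$, variance $1$ and
\begin{equation}\label{mgf}
M(\lambda):=\mE(\e^{\lambda\omega_0})<\infty,\qquad\lambda\in\R.
\end{equation}
Put $E:=\operatorname{supp}\mu_0$, and call the elements of $\wE:=\bigcup_{n\in\N}E^n$ \emph{words}. For a word $x=(x_0,\dots,x_{n-1})$, let $\tau(x):=n$ be its length and $c(x):=x_0$ its first letter.

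Given $\beta\ge0$ and $h\in\R$, the partition sum of $x\in E^n$ with $N$ contacts, and its full partition sum, are
\begin{equation}\label{Zdef}
Z_N(x):=\sum_{0=k_0<\dots<k_N=n}\ \prod_{i=1}^N K(k_i-k_{i-1})\,\e^{\beta x_{k_{i-1}}-h},
\qquad Z(x):=\sum_{N=1}^n Z_N(x).
\end{equation}
We set $Z(\varnothing):=1$. The usual partition sum of the polymer of length $n$, tied at both ends, is $Z(\omega_{[0,n)})$, where $\omega_{[i,j)}:=(\omega_i,\dots,\omega_{j-1})$. Forcing a contact at the junction of two words gives
\begin{equation}\label{super}
Z(xx')\ge Z(x)Z(x').
\end{equation}

\medskip\noindent
\textit{II. Free energies and critical curves.} Define
\begin{equation}\label{fdef}
f^\que(\beta,h):=\lim_{n\to\infty}\frac1n\log Z(\omega_{[0,n)}),\qquad
f^\ann(\beta,h):=\lim_{n\to\infty}\frac1n\log\mE Z(\omega_{[0,n)}).
\end{equation}
Both limits exist by superadditivity. The first holds almost surely and in mean, and is deterministic (Giacomin \cite{Gi}, Chapter 4). Both are nonnegative, because $Z\ge Z_1$. The polymer is called \emph{delocalized} when $f^\que(\beta,h)=0$, and the two \emph{critical curves} are
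\[
h_c^\que(\beta):=\inf\{h\colon f^\que(\beta,h)=0\},\qquad
h_c^\ann(\beta):=\inf\{h\colon f^\ann(\beta,h)=0\}.
\]

\subsection{Main results}

\textit{I. Notation.} Write $D(\cdot\mid\cdot)$ for relative entropy and $\pi_N$ for the projection onto the first $N$ coordinates. The specific relative entropy of a shift-invariant law $P$ with respect to a product law is
\begin{equation}\label{Hdef}
H(P\mid p^{\otimes\N}):=\lim_{N\to\infty}\frac1N D(\pi_NP\mid p^{\otimes N})
=\sup_{N\in\N}\frac1N D(\pi_NP\mid p^{\otimes N})
\end{equation}
(Dembo and Zeitouni \cite{DZ}, Section 6.5). The reference law $q_0$ on $\wE$ equals $K(n)\mu_0^{\otimes n}$ on $E^n$.

Let $Q$ be a shift-invariant law of a sequence of words $Y=(Y_i)_{i\in\N}$. Denote concatenation by $\kappa$ and the left shift by $\theta$, and put
\[
X=(X_k)_{k\ge0}:=\kappa(Y),\qquad T_N:=\tau(Y_1)+\dots+\tau(Y_N),\qquad m_Q:=\ev_Q(T_1).
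\]
When $m_Q<\infty$, the letters have the shift-invariant version
\begin{equation}\label{Psi}
\Psi_Q:=\frac1{m_Q}\ev_Q\Big(\sum_{k=0}^{T_1-1}\delta_{\theta^kX}\Big).
\end{equation}
The two functionals of Birkner, Greven and den Hollander \cite{BGH} are $I^\ann(Q):=H(Q\mid q_0^{\otimes\N})$ and
\begin{equation}\label{Ique}
I^\que(Q):=
\begin{cases}
I^\ann(Q)+\alpha\, m_Q\,H(\Psi_Q\mid\mu_0^{\otimes\N}),& m_Q<\infty,\\[2pt]
\lim_{\tr\to\infty}I^\que([Q]_\tr),& m_Q=\infty.
\end{cases}
\end{equation}
Here $0\cdot\infty=0$, and $[Q]_\tr$ is the law obtained by keeping only the first $\tr$ letters of each word. Finally, let $\cC$ be the set of shift-invariant $Q$ with $\ev_Q|c(Y_1)|<\infty$, and let $\Phi(Q):=\ev_Q\,c(Y_1)$ for $Q\in\cC$.

\medskip\noindent
\textit{II. Theorems.} Throughout, \eqref{tail} and \eqref{mgf} are in force. Our goal is the following result, which is Theorem 1.4 of Cheliotis and den Hollander \cite{CH}.

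\begin{theorem}\label{T1}
For every $\beta\ge0$,
\begin{align}
h_c^\que(\beta)&=\sup_{Q\in\cC}\,[\beta\Phi(Q)-I^\que(Q)],\label{que}\\
h_c^\ann(\beta)&=\sup_{Q\in\cC}\,[\beta\Phi(Q)-I^\ann(Q)].\label{ann}
\end{align}
\end{theorem}

The content of the theorem lies in \eqref{que}. We obtain it from a cycle of three implications, in which the exponent
\[
\rho:=\frac1{1+\alpha}
\]
plays the central role.

\begin{theorem}\label{T2}
For every $\beta\ge0$ and $h\in\R$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $f^\que(\beta,h)=0$;
\item[\rm(b)] $\beta\Phi(Q)-I^\que(Q)\le h$ for all $Q\in\cC$;
\item[\rm(c)] $\mE[Z_N(\omega_{[0,n)})^\rho]\le1$ for all $n,N\in\N$.
\end{enumerate}
\end{theorem}

\noindent
\textit{III. Corollary.} Condition (c) describes the quenched critical curve by finite-volume quantities alone.

\begin{corollary}\label{C1}
Let $Z_N^0$ denote $Z_N$ at $h=0$. For every $\beta\ge0$,
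\[
h_c^\que(\beta)=\sup_{n,N\in\N}\frac{1}{\rho N}\log\mE\big[Z^0_N(\omega_{[0,n)})^{\rho}\big].
\]
\end{corollary}

\subsection{Discussion}

\textit{I. Which proofs were available?} The proof of \eqref{que} in \cite{CH} has three layers.
\begin{enumerate}
\item[(1)] It starts from the quenched large deviation principle (LDP) for words of \cite{BGH}. The upper bound of that LDP needs a long combinatorial and ergodic construction.
\item[(2)] For finitely supported $\mu_0$ it applies Varadhan's lemma. The mean word length is not a continuous functional, so the lower bound of the LDP has to be reworked (\cite{CH}, Appendix B).
\item[(3)] It reaches general $\mu_0$ by discretizing the charges and truncating them from above and below, with convergence of the rate functions checked at each stage.
\end{enumerate}
The exposition in \cite{CHP} and the extensions to related models in \cite{BHO,CH20} also go through the LDP. We know of no earlier proof that avoids it.

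The tools used below have a history. Rare-stretch strategies are due to Monthus \cite{Mo} and to Bodineau and Giacomin \cite{BG}. They were combined with the entropy inequality by Giacomin and Toninelli \cite{GT}; see also Caravenna and den Hollander \cite{CH13}. The device of restarting the polymer when a partition sum first exceeds a threshold appears in Caravenna, Giacomin and Gubinelli \cite{CGG}, Appendix B. Lemma \ref{L2} is a variant of these arguments. The implication (c)$\Rightarrow$(a) is the fractional moment bound of Toninelli \cite{To}, in which the exponent $1/(1+\alpha)$ already appears. That $\alpha m_QH(\Psi_Q\mid\mu_0^{\otimes\N})$ reflects the cost of jumping to an atypical stretch is explained in \cite{BGH}, Section 1.3. The block averages of Lemma \ref{L1} and the mass transport argument in Section \ref{S41} are standard.

\medskip\noindent
\textit{II. What is different here?} None of the layers (1)--(3) is needed, and we take only the definition \eqref{Ique} from \cite{BGH,CH}. The main observation is that the two entropies in $I^\que$ are dual to a fractional moment. If a sentence is weighted by its Boltzmann factor times the power $\rho-1$ of a partition sum of its letters, then the total mass is a moment of order $\rho$. Normalizing this weight yields a trial measure that proves (b)$\Rightarrow$(c). Using a weight of the same form as a test function proves (a)$\Rightarrow$(b). Non-ergodic $Q$ and unbounded charges need no separate treatment, and no topology on the space of measures is used.

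We have not found criterion (c) or Corollary \ref{C1} in the literature. We do not reprove the LDP itself, nor do we revisit the results on disorder relevance that \cite{CH} deduces from Theorem \ref{T1}.

\subsection{Outline}

Section \ref{S2} lists elementary facts about entropy and partition sums. Section \ref{S3} proves \eqref{ann} and deduces \eqref{que} and Corollary \ref{C1} from Theorem \ref{T2}. Section \ref{S4} proves Theorem \ref{T2}.

\section{Entropy and partition sums}\label{S2}

\subsection{Entropy}

Relative entropy is convex, is additive over products, and does not increase under measurable maps. If $D(\nu\mid\mu)<\infty$ and the negative part of $F$ is $\nu$-integrable, then Jensen's inequality gives the \emph{entropy inequality}
\begin{equation}\label{ent}
\int F\,\di\nu\le D(\nu\mid\mu)+\log\int \e^F\,\di\mu .
\end{equation}
For a law $r$ on $A^k$, with $A$ equal to $E$ or $\wE$, regard $r^{\otimes\N}$ as a law on $A^\N$. Its \emph{block average}
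\[
\bar r:=\frac1k\sum_{i=0}^{k-1}r^{\otimes\N}\circ\theta^{-i}
\]
is shift-invariant.

\begin{lemma}\label{L1}
For every law $p$ on $A$, we have $H(\bar r\mid p^{\otimes\N})\le k^{-1}D(r\mid p^{\otimes k})$.
\end{lemma}

\begin{proof}
After a shift by $i<k$, the first $jk$ coordinates are a function of the first $j+1$ blocks. By the three properties above, $D(\pi_{jk}\bar r\mid p^{\otimes jk})\le(j+1)D(r\mid p^{\otimes k})$. Divide by $jk$ and let $j\to\infty$.
\end{proof}

\subsection{Partition sums}

The energy of a sentence $y=(y_1,\dots,y_N)\in\wE^N$ is
\[
U(y):=\sum_{i=1}^N[\beta c(y_i)-h].
\]
Under $q_0^{\otimes N}$, given the word lengths, the letters are i.i.d.\ with law $\mu_0$. Summing over the lengths and comparing with \eqref{Zdef}, we get, for measurable $G\colon\wE\to[0,\infty)$,
\begin{equation}\label{cut}
\int \e^{U(y)}\,G(\kappa(y))\,\di q_0^{\otimes N}(y)=\sum_{n\in\N}\mE\big[(Z_NG)(\omega_{[0,n)})\big].
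\end{equation}

One crude bound settles all questions of integrability. By \eqref{tail}, there is a $C_0\ge0$ such that $K(n)\ge\e^{-C_0n}$ whenever $K(n)>0$. Put $\|x\|:=\sum_{k<\tau(x)}(C_0+|\beta x_k-h|)$. Then
\begin{equation}\label{crude}
|U(y)|\le\|\kappa(y)\|,\qquad Z_N(x),\,Z(x)\in\{0\}\cup[\e^{-\|x\|},\e^{\|x\|}].
\end{equation}
Indeed, each nonzero term in \eqref{Zdef} is at least $\e^{-\|x\|}$. For the upper bound, the products of the $K$'s add up to the probability of a renewal at time $\tau(x)$, which is at most $1$.

\section{Variational formulas: Proof of Theorem \ref{T1}}\label{S3}

\subsection{Proof of \eqref{ann}}

\begin{proof}
We have $\mE Z(\omega_{[0,n)})=\sum_N[\e^{-h}M(\beta)]^NK^{*N}(n)$. If $h\ge\log M(\beta)$, then this is at most $1$. If $h<\log M(\beta)$, choose $\varepsilon>0$ with $\e^{-h}M(\beta)\sum_nK(n)\e^{-\varepsilon n}>1$. Then $\sum_n\e^{-\varepsilon n}\mE Z(\omega_{[0,n)})=\infty$, so $f^\ann(\beta,h)\ge\varepsilon$. Hence $h_c^\ann(\beta)=\log M(\beta)$.

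For $Q\in\cC$ with $I^\ann(Q)<\infty$, \eqref{ent} with $F=\beta c$ and \eqref{Hdef} give
\[
\beta\Phi(Q)\le D(\pi_1Q\mid q_0)+\log M(\beta)\le I^\ann(Q)+\log M(\beta).
\]
Equality holds for $Q=q_\beta^{\otimes\N}\in\cC$, where $\di q_\beta:=M(\beta)^{-1}\e^{\beta c}\,\di q_0$.
\end{proof}

\subsection{Proof of \eqref{que} and Corollary \ref{C1}}

\begin{proof}
By the equivalence of (a) and (b) in Theorem \ref{T2}, $f^\que(\beta,h)=0$ if and only if $h$ is at least the supremum in \eqref{que}. This proves \eqref{que}. Since $Z_N=\e^{-hN}Z_N^0$, the corollary follows in the same way from the equivalence of (a) and (c).
\end{proof}

\begin{remark}
For $\alpha=0$, the LDP in \cite{BGH} is stated with $I^\que=I^\ann$, also when $m_Q=\infty$. Formula \eqref{que} holds with this reading too. Indeed, condition $q_\beta$ on $\{\tau\le r\}$. The resulting product law $Q$ has $m_Q<\infty$ and $\beta\Phi(Q)-I^\ann(Q)=\log M(\beta)+\log\sum_{n\le r}K(n)$. So the supremum in \eqref{ann} is approached on $\{m_Q<\infty\}$, where the two readings agree.
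\end{remark}

\section{Characterization of delocalization: Proof of Theorem \ref{T2}}\label{S4}

Fix $\beta$ and $h$. Let $Z^*(x)$ be the maximum of $Z$ over all contiguous subwords of $x$, the empty one included, so that $Z^*\ge\max(Z,1)$. Assumption (a) is used only through the next lemma, which is proved in Section \ref{S44}.

\begin{lemma}\label{L2}
If $f^\que(\beta,h)=0$, then for each $\gamma\in(0,\rho)$ there is a $C_\gamma<\infty$ such that
\[
\mE\big[Z^*(\omega_{[0,L)})^\gamma\big]\le C_\gamma L,\qquad L\in\N.
\]
\end{lemma}

\subsection{Proof that (a) implies (b)}\label{S41}

\begin{proof}
Let $Q\in\cC$. Since $\Phi([Q]_\tr)=\Phi(Q)$, by \eqref{Ique} we may assume that $m_Q<\infty$. We may also assume that $I^\que(Q)<\infty$. Then $I^\ann(Q)<\infty$, so $Q$-a.s.\ all word lengths lie in the support of $K$. Therefore
\[
\xi_N:=\log Z(X_{[0,T_N)})
\]
is finite, and $|\xi_N|\le\|Y_1\|+\dots+\|Y_N\|$ by \eqref{crude}. With $b:=\log\mE\,\e^{C_0+|\beta\omega_0-h|}$ we have $\int\e^{\|x\|-b\tau(x)}\di q_0(x)=1$, so \eqref{ent} gives $\ev_Q\|Y_1\|\le I^\ann(Q)+bm_Q<\infty$. Thus each $\xi_N$ is integrable, and
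\[
\ell:=\sup_{N\in\N}\frac1N\ev_Q(\xi_N)
\]
is finite. The rest of the proof has two steps, one for each entropy in \eqref{Ique}.

\medskip\noindent
\textit{Step 1: Entropy of the words.} We claim that
\begin{equation}\label{step1}
\beta\Phi(Q)-h\le I^\ann(Q)+(1-\rho)\ell.
\end{equation}
Fix $\gamma\in(0,\rho)$. Let $G:=\tau^{-3}Z^{\gamma-1}$ where $Z>0$, and $G:=0$ elsewhere. By \eqref{cut}, the bound $Z_N\le Z$ and Lemma \ref{L2},
\[
\int\e^U\,(G\circ\kappa)\,\di q_0^{\otimes N}\le\sum_{n\in\N}n^{-3}\,\mE\big[Z(\omega_{[0,n)})^\gamma\big]\le2C_\gamma .
\]
Apply \eqref{ent} to $\pi_NQ$ and $q_0^{\otimes N}$ with $F=U+\log(G\circ\kappa)$. In view of \eqref{Hdef}, this gives
\[
N[\beta\Phi(Q)-h]-(1-\gamma)\ev_Q(\xi_N)-3\,\ev_Q(\log T_N)\le NI^\ann(Q)+\log(2C_\gamma).
\]
Here $\ev_Q(\xi_N)\le N\ell$ and $\ev_Q(\log T_N)\le\log(Nm_Q)$. Divide by $N$, let $N\to\infty$, and then let $\gamma\uparrow\rho$, to obtain \eqref{step1}.

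If $\alpha=0$, then $\rho=1$ and \eqref{step1} is already (b). So let $\alpha>0$, in which case $H(\Psi_Q\mid\mu_0^{\otimes\N})<\infty$.

\medskip\noindent
\textit{Step 2: Entropy of the letters.} We claim that
\begin{equation}\label{step2}
\rho\,\ell\le m_QH(\Psi_Q\mid\mu_0^{\otimes\N}).
\end{equation}
For $L\in\N$, put $u_L:=\int\log Z^*\,\di(\pi_L\Psi_Q)$. By \eqref{ent} with $F=\gamma\log Z^*\ge0$, \eqref{Hdef} and Lemma \ref{L2},
\begin{equation}\label{uL}
\gamma u_L\le L\,H(\Psi_Q\mid\mu_0^{\otimes\N})+\log(C_\gamma L).
\end{equation}

To compare $u_L$ with $\ev_Q(\xi_N)$, extend $Y$ to a two-sided stationary sequence, so that $Y_i$ occupies the sites $[T_{i-1},T_i)$, $i\in\Z$, with $T_0=0$. Fix $N$, and consider the blocks $B_j:=[T_{jN},T_{(j+1)N})$ and the windows $W_k:=[k,k+L)$. Put
\[
g(i,j):=\#\{k\in B_i\colon B_j\subset W_k\}\,\log Z(X_{B_j}),\qquad i,j\in\Z.
\]
This variable is integrable, because the count is at most $L$. It vanishes unless $0\le j-i\le L$, and its law depends only on $j-i$. Hence
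\begin{equation}\label{mt}
\ev_Q\sum_{i}g(i,0)=\ev_Q\sum_{j}g(0,j).
\end{equation}
The block $B_0=[0,T_N)$ lies in exactly $(L-T_N+1)_+$ windows, so the sum on the left equals $(L-T_N+1)_+\,\xi_N$. The blocks contained in a given window are consecutive, so \eqref{super} shows that the sum on the right is at most $\sum_{k\in B_0}\log Z^*(X_{W_k})$. By stationarity and \eqref{Psi}, this last sum has mean $Nm_Qu_L$. Thus
\[
\ev_Q\big[(L-T_N+1)_+\,\xi_N\big]\le Nm_Q\,u_L .
\]
Divide by $L$ and let $L\to\infty$. Dominated convergence and \eqref{uL} give
\[
\gamma\,\ev_Q(\xi_N)\le Nm_QH(\Psi_Q\mid\mu_0^{\otimes\N}).
\]
Since $N\in\N$ and $\gamma\in(0,\rho)$ are arbitrary, \eqref{step2} follows.

\medskip
Because $1-\rho=\alpha\rho$, \eqref{step1} and \eqref{step2} together give $\beta\Phi(Q)-h\le I^\que(Q)$.
\end{proof}

\subsection{Proof that (b) implies (c)}

\begin{proof}
Fix $n$ and $N$. We may assume that $K^{*N}(n)>0$, since otherwise $Z_N$ vanishes on $E^n$. Then $Z_N>0$ on $E^n$, and $a:=\mE[Z_N(\omega_{[0,n)})^\rho]\in(0,\infty)$. Define $q$ on $\wE^N$ and $\nu$ on $E^n$ by
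\[
\di q(y):=\frac1a\,1_{\{\tau(\kappa(y))=n\}}\,\e^{U(y)}Z_N(\kappa(y))^{\rho-1}\,\di q_0^{\otimes N}(y),
\qquad
\di\nu:=\frac1a\,Z_N^\rho\,\di\mu_0^{\otimes n}.
\]
By \eqref{cut}, $q$ is a probability measure whose image under $\kappa$ is $\nu$. By \eqref{mgf} and \eqref{crude}, $\nu$ has moments of all orders, and $v:=\int\log Z_N\,\di\nu$ and $\int U\,\di q$ are finite. From the densities we read off
\[
D(q\mid q_0^{\otimes N})=\int U\,\di q+(\rho-1)v-\log a,\qquad
D(\nu\mid\mu_0^{\otimes n})=\rho v-\log a .
\]
Since $\rho-1+\alpha\rho=0$, the terms with $v$ cancel in the combination
\begin{equation}\label{cancel}
D(q\mid q_0^{\otimes N})+\alpha D(\nu\mid\mu_0^{\otimes n})=\int U\,\di q-(1+\alpha)\log a .
\end{equation}

Take the block average $Q:=\bar q\in\cC$. Under $q^{\otimes\N}$, each block of $N$ words has exactly $n$ letters, and the letters have law $\nu^{\otimes\N}$. Therefore
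\[
N[\beta\Phi(Q)-h]=\int U\,\di q,\qquad m_Q=\frac nN,\qquad
\Psi_Q=\frac1n\sum_{k=0}^{n-1}\nu^{\otimes\N}\circ\theta^{-k}=\bar\nu .
\]
Lemma \ref{L1}, applied to $q$ and to $\nu$, shows that $NI^\que(Q)$ is at most the left-hand side of \eqref{cancel}. Consequently,
\[
(1+\alpha)\log a\le N[\beta\Phi(Q)-h-I^\que(Q)],
\]
and (b) forces $a\le1$.
\end{proof}

\subsection{Proof that (c) implies (a)}

\begin{proof}
Since $\rho\le1$, we have $Z^\rho\le\sum_{N=1}^nZ_N^\rho$ on $E^n$. So (c) gives $\mE[Z(\omega_{[0,n)})^\rho]\le n$. By Jensen's inequality, $\mE\log Z(\omega_{[0,n)})\le\rho^{-1}\log n$, and hence $f^\que(\beta,h)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{L2}}\label{S44}

\begin{proof}
Choose $s\in(1+\alpha,1/\gamma)$ and, by \eqref{tail}, $n_0\in\N$ such that $K(n)\ge n^{-s}$ for $n\ge n_0$. Fix $L\in\N$ and $t>1$, and suppose that $p:=\mP(Z^*(\omega_{[0,L)})\ge t)$ is positive. Let
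\[
\sigma:=\min\{j\colon Z(\omega_{[i,j)})\ge t\text{ for some }n_0\le i<j\}.
\]
Successive disjoint windows of length $L$, starting at $n_0$, contain such a stretch $[i,j)$ independently with probability $p$. Hence
\[
\mE(\sigma)\le n_0+L/p\le(n_0+1)L/p .
\]
A single jump from $0$ to the beginning of the stretch that ends at $\sigma$ gives
\[
Z(\omega_{[0,\sigma)})\ge\e^{\beta\omega_0-h}\,\sigma^{-s}\,t .
\]

The event $\{\sigma=j\}$ depends only on $\omega_{[0,j)}$. Repeating the construction from site $\sigma$ onwards therefore cuts $\omega$ into i.i.d.\ words $V_1,V_2,\dots$, each distributed as $\omega_{[0,\sigma)}$. By \eqref{super},
\[
\frac1r\log Z(V_1\cdots V_r)\ge\frac1r\sum_{k=1}^r\big[\beta c(V_k)-h-s\log\tau(V_k)+\log t\big].
\]
Let $r\to\infty$. By \eqref{fdef} and the law of large numbers, the left-hand side tends almost surely to $f^\que(\beta,h)\,\mE(\sigma)=0$. The right-hand side tends to $-h-s\,\mE(\log\sigma)+\log t$. By Jensen's inequality, it follows that $\log t\le h+s\log[(n_0+1)L/p]$. In other words,
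\[
\mP\big(Z^*(\omega_{[0,L)})\ge t\big)\le(n_0+1)\,\e^{h/s}\,L\,t^{-1/s},\qquad t>1,
\]
a bound that also holds when $p=0$. Since $\gamma<1/s$, integrating it against $\gamma t^{\gamma-1}\di t$ over $(1,\infty)$ proves the lemma.
\end{proof}

\end{document}
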